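\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Memory Complexity of Estimation in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A machine with $S$ states and a time-invariant, possibly randomized, update rule reads an unending i.i.d.\ sequence and must estimate a $d$-dimensional feature of the source. For the bias of a coin, accuracy $\veps$ is known to cost $\Theta(\veps^{-2})$ states, the square of the number of possible answers. We treat all smooth parametric models with bounded scores, and all vectors of probabilities and Shannon information measures on a finite alphabet. The least number of states that gives error at most $\veps$ with asymptotic probability $1-\delta$ is $\Theta(\veps^{-\max\{d,2\}}\log(1/\delta))$ for every $d\neq2$. For $d=2$ this holds up to logarithmic factors in $1/\veps$. Thus, from dimension three on, learning the answer at fixed confidence takes the same order of states as storing it. Under quadratic loss a logarithm remains: the minimax risk is $\Theta((\log S/S)^{2/d})$ for $d\geq3$. The upper bound comes from a machine that learns digits from the least significant to the most significant. The lower bound extends the Hellman--Cover spread argument to many hypotheses at once. As applications, we characterize the memory complexity of learning a distribution, and of estimating entropy and mutual information on a fixed alphabet to arbitrarily high accuracy.
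\end{abstract}

\section{Introduction}
When samples are plentiful, the accuracy of a statistical procedure is governed by how much it can remember. The standard model of this regime, due to Hellman and Cover~\cite{HC}, is a finite-state machine that reads an i.i.d.\ sequence forever. The number of states a task requires is its \emph{memory complexity}. For sample complexity, classical statistics has one answer for all regular finite-dimensional problems: accuracy $\veps$ costs on the order of $\veps^{-2}$ samples. No comparable theorem has been available for memory.

The known results concern scalars. Leighton and Rivest~\cite{LR} proved that the minimax quadratic risk for the bias of a coin is $\Theta(1/S)$. Berg, Ordentlich and Shayevitz~\cite{BOSent} studied the entropy of a distribution on $n$ symbols. They gave a lower bound of $\Omega(\max\{n,\veps^{-1}\log n\})$ states, and an upper bound of $O(n\log^4n/(\veps^2\delta))$ that applies only when $\veps>10^{-5}$. For $d\geq2$ unknown parameters, to our knowledge, even the exponent of $\veps$ was open. Counting possible answers shows that $\veps^{-d}$ states are needed, while estimating the coordinates one after another uses $\veps^{-(d+1)}$. For a coin the larger of these two is the truth. We show that this is special to one dimension.

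Let $\mathcal P$ be a family of distributions and let $g=(g_1,\dots,g_d):\mathcal P\to\mathbb R^d$ be the quantity of interest. An \emph{$S$-state estimator} has an initial state $M_0\in[S]$, a time-invariant and possibly randomized update $M_t=f(M_{t-1},X_t)$, and an estimate $\hat g(s)\in\mathbb R^d$ attached to each state. The samples $X_t$ are i.i.d.\ from an unknown $P\in\mathcal P$. With $\|\cdot\|$ the maximum norm, the \emph{memory complexity} $S^*(\veps,\delta)$ is the least $S$ for which some estimator satisfies
\begin{align}
\sup_{P\in\mathcal P}\limsup_{t\to\infty}\Pr\big(\|\hat g(M_t)-g(P)\|>\veps\big)\leq\delta .
\end{align}
For $q>0$, the \emph{minimax risk} is
\begin{align}
R_q^*(S)=\inf_{f,\hat g}\ \sup_{P\in\mathcal P}\ \limsup_{t\to\infty}\ \E\|\hat g(M_t)-g(P)\|^q .
\end{align}

Call $\{P_\theta\}_{\theta\in[0,1]^d}$ a \emph{smooth family} if it has positive densities $\varphi_\theta$ such that $\theta\mapsto\ln\varphi_\theta(x)$ is $C^2$, with first and second derivatives bounded uniformly in $\theta$ and $x$. A \emph{regular problem of dimension $d$} is one of the following.
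\begin{itemize}
\item[(P)] $\mathcal P$ is a smooth family and $g(P_\theta)=\theta$. Distinct parameters give distinct distributions, and the Fisher information matrix is everywhere nonsingular.
\item[(F)] $\mathcal P$ is the simplex $\Delta_n$ of all distributions on $[n]$. Each $g_i$ is a linear combination of terms $p(E)$ and $p(E)\log p(E)$ with $E\subseteq[n]$, and the derivative of $g$ on $\Delta_n$ has rank $d$ at some interior point.
\end{itemize}
Type (P) includes minimal exponential families with bounded sufficient statistics, and logistic regression with bounded nondegenerate covariates. Type (F) includes entropy, mutual information, and \emph{distribution estimation}, where $g(p)=(p_1,\dots,p_{n-1})$. Unless called universal, constants may depend on the problem and on $q$, but never on $\veps$, $\delta$ or $S$.

Our main result is the following upper bound.

\begin{theorem}\label{thm:up}
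For every regular problem of dimension $d$ there is a constant $C$ such that, for all $0<\veps,\delta\leq1/4$,
\begin{align}
S^*(\veps,\delta)\leq C\cdot\begin{cases}
\veps^{-2}\log\frac1\delta,&d=1,\\[2pt]
\veps^{-2}\log\frac1\veps\cdot\log\frac{\log(1/\veps)}{\delta},&d=2,\\[2pt]
\veps^{-d}\log\frac1\delta,&d\geq3.
\end{cases}\label{eq:up}
\end{align}
For type (P) and for distribution estimation, the machine can be chosen to have error probability at most $2\delta$ at every time $t\geq C\veps^{-2}\log^3(1/\delta)$. For distribution estimation, \eqref{eq:up} is also attained by a slower machine that is deterministic.
\end{theorem}

The next theorem shows that~\eqref{eq:up} is optimal in both $\veps$ and $\delta$ whenever $d\neq2$.

\begin{theorem}\label{thm:low}
For every regular problem of dimension $d$ there are $c,\veps_0>0$ such that, for all $\veps\leq\veps_0$ and $\delta\leq1/4$,
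\begin{align}
S^*(\veps,\delta)\geq c\,\veps^{-\max\{d,2\}}\log\frac1\delta .
\end{align}
\end{theorem}

At fixed confidence, then, one parameter costs $\veps^{-2}$ states, and a second parameter is free up to logarithmic factors. From three parameters on, the cost is the order of the number of possible answers. For parametric models and distribution estimation this is achieved with $O(\veps^{-2})$ samples, the order that is needed even with unlimited memory.

For expected loss, neither of the two simple bounds above gives the right rate when $d\geq2$.

\begin{theorem}\label{thm:risk}
For every regular problem of dimension $d$, every $q>0$ and all $S\geq2$,
\begin{align}
R_q^*(S)=\Theta\big(S^{-q/2}\big)\ \text{ if }d=1,\qquad
R_q^*(S)=\Theta\Big(\Big(\frac{\log S}{S}\Big)^{q/d}\Big)\ \text{ if }d\geq3 .
\end{align}
If $d=2$, then $R_q^*(S)$ is $\Omega((\log S/S)^{q/2})$ and $O((\log^2S/S)^{q/2})$. For distribution estimation the upper bounds are attained by deterministic machines.
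\end{theorem}

The logarithm is the price of making gross errors rare. We will see that this forces a typical answer to have $\Omega(\log S)$ states working mainly for it.

For distribution estimation, the bounds can be made uniform in the alphabet size.

\begin{theorem}\label{thm:dist}
There are universal constants $c,C,\veps_0>0$ such that, for all $n\geq4$, $\veps\leq\veps_0$ and $\delta\leq1/4$, the memory complexity of estimating $p\in\Delta_n$ to within $\veps$ in $\ell_1$ distance lies between
$(c/\veps)^{n-1}\log(1/\delta)$ and $(C/\veps)^{n-1}\log(1/\delta)$.
\end{theorem}

Finally, the authors of~\cite{BOSent} ask whether their accuracy floor of $10^{-5}$ is a consequence of bounded memory. It is not, and we obtain the exact order in $\veps$ and $\delta$.

\begin{theorem}\label{thm:ent}
Fix alphabets with at least two symbols each. For all sufficiently small $\veps$ and all $\delta\leq1/4$, estimating $H(X)$ or $I(X;Y)$ has memory complexity $\Theta(\veps^{-2}\log(1/\delta))$. Estimating the triple $(H(X),H(Y),I(X;Y))$ has memory complexity $\Theta(\veps^{-3}\log(1/\delta))$.
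\end{theorem}

Two things are left open. Our bounds for $d=2$ do not match, and we do not optimize the dependence of the constants in Theorem~\ref{thm:ent} on the alphabets.

\section{Related work}
Hellman and Cover~\cite{HC} solved binary hypothesis testing with finite memory, and Yakowitz~\cite{Yak} constructed machines for several hypotheses. Uniformity testing was treated in~\cite{BOSunif}. The survey~\cite{survey} covers the field.

For a coin, Samaniego~\cite{Sam} gave a randomized machine with quadratic risk $O(1/S)$, and Leighton and Rivest~\cite{LR} proved the matching lower bound. Berg, Ordentlich and Shayevitz~\cite{BOSdet} attained the same order deterministically by linking many small threshold tests. Jain and Tyagi~\cite{JT} studied the gap between the resolution $1/S$ of testing and the resolution $1/\sqrt S$ of estimation, which they called memory shrinkage. Our theorems show that shrinkage disappears for $d\geq3$.

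Some bound on likelihood ratios is needed for our lower bounds. For a Gaussian mean, Hellman~\cite{Hel} showed that $S$ states can approach the risk of the best $S$-level quantizer. Wu, Wang and Deng~\cite{WWD} study Gaussian mean estimation in high dimension when both states and samples are limited. Entropy estimation with $O(\log(n/\veps))$ bits was studied in~\cite{ABIS,AMNW}, where the aim is to use few samples and the number of states is only determined up to a polynomial.

We borrow several ideas. Building an estimator from threshold tests, and testing by a race between runs, follow~\cite{BOSdet}. Storing a residue and decoding it with a coarse estimate is the binning idea of Wyner and Ziv~\cite{WZ}. Recovering a number from its last digit upward is familiar from quantum phase estimation~\cite{Kit,GN}. Here that order serves a different purpose, which is to keep the memory nearly empty while the most expensive measurements are made. Lemma~\ref{lem:spread} extends the spread argument of~\cite{HC}, and Section~\ref{sec:tree} adapts the tree argument of~\cite{LR}; see also~\cite{JT}. The comparator for entropy uses the classical device of discretizing a logarithmic potential~\cite{ST}.

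\section{Preliminaries}
\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $\log$ for the binary logarithm and $\ln$ for the natural one.

A \emph{procedure} is a finite-state machine with some absorbing states, called exits, one of which is reached almost surely under every $P\in\mathcal P$. Every other state reads one sample, which it may ignore. Procedures can be run in sequence by identifying the exits of one with the initial states of others. Their sizes then add, and each call reads fresh samples. Running a procedure while remembering one of $V$ values multiplies its size by $V$. If estimates are attached to the exits, the asymptotic error of a procedure is the error of its exit.

\subsection{Comparators}
Let $h:\mathcal P\to[0,1]$. A \emph{comparator} for $h$ with threshold $u$, margin $r\in(0,1]$ and error $\alpha\in(0,1/2]$ is a procedure with exits \textsf{high} and \textsf{low} such that
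\begin{align}
\Pr(\textsf{low})\leq\alpha\ \text{ if }h(P)\geq u+r,\qquad
\Pr(\textsf{high})\leq\alpha\ \text{ if }h(P)\leq u-r .
\end{align}
For $u\notin[0,1]$ a constant answer will do. We call $h$ \emph{comparable}, with constant $\kappa\geq1$, if for all $u,r,\alpha$ it has a comparator with at most $\kappa r^{-1}\log(1/\alpha)$ states.

\begin{lemma}\label{lem:mean}
If $h(P)=\E_P\psi(X)$ with $0\leq\psi\leq1$, then $h$ is comparable with a universal constant. From any of its states, the comparator exits after $O(r^{-2}\log^2(1/\alpha))$ samples in expectation.
\end{lemma}
\begin{proof}
Let $N=\lceil\ln(1/\alpha)/(2r)\rceil$. Run a walk $Z_t$ from $0$ that steps up with probability $(1+\psi(X_t)-u)/2$ and down otherwise. It exits \textsf{high} at $N$ and \textsf{low} at $-N$. Its drift is $h-u$. If the drift is at least $r$, the gambler's ruin formula bounds $\Pr(\textsf{low})$ by $(\frac{1-r}{1+r})^N\leq e^{-2rN}\leq\alpha$. If the drift is nonnegative, $(Z_t+N)^2-t$ is a submartingale until the exit, so the expected duration is at most $4N^2$. Negative drift is symmetric.
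\end{proof}

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:comp}
(a) Let $h:\Delta_n\to[0,1]$ be a linear combination of terms $p(E)$ and $p(E)\log p(E)$. Then $h$ is comparable.

(b) On $\Delta_n$ with the point masses removed, each $p_i$ is comparable by deterministic procedures.
\end{lemma}

\subsection{Scalar estimation machine}
\begin{lemma}\label{lem:scalar}
Let $h$ be comparable with constant $\kappa$, let $J\geq0$ be an integer and let $\alpha\leq1/2$. There is a procedure $\mathsf{Estimate}(h,J,\alpha)$ whose output is a multiple of $2^{-J}$ and is within $2^{-J}$ of $h(P)$ with probability at least $1-\alpha$. It has at most $C_0\kappa4^J\log(1/\alpha)$ states, where $C_0$ is universal. With the comparators of Lemma~\ref{lem:mean}, its expected duration from any state is $O(4^J\log^2(1/\alpha))$.
\end{lemma}
\begin{proof}
We use a binary search with overlapping intervals. Set $u_0=0$. For $j=0,\dots,J-1$, let $w=2^{-j-2}$ and use comparators with margin $w$ and error $\alpha2^{j-J-1}$, as follows.
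\begin{itemize}
\item If the comparator with threshold $u_j+w$ says \textsf{high}, set $u_{j+1}=u_j+2w$.
\item Otherwise, if the one with threshold $u_j-w$ says \textsf{low}, set $u_{j+1}=u_j-2w$.
\item Otherwise set $u_{j+1}=u_j$.
\end{itemize}
The output is $u_J$. With probability at least $1-\alpha$ no comparator errs. The three cases then imply $h>u_j$, $h<u_j$ and $|h-u_j|<2w$, respectively. In each case $|h-u_j|\leq2^{-j}$ implies $|h-u_{j+1}|\leq2^{-j-1}$, which proves the accuracy.

Since $u_j\in2^{-j}\mathbb Z\cap[-1,1]$, step $j$ remembers one of $O(2^j)$ values. It therefore has $O(\kappa4^j(\log(1/\alpha)+J-j))$ states. With Lemma~\ref{lem:mean} it lasts $O(4^j(\log(1/\alpha)+J-j)^2)$ samples in expectation. Summing over $j$ gives both bounds.
\end{proof}

\section{Upper Bound -- Least Significant Digit First}\label{sec:up}
In this section we prove Theorem~\ref{thm:up} and the upper bounds of Theorem~\ref{thm:risk}. Measuring one coordinate to accuracy $r$ takes about $r^{-2}$ working states, and this number is multiplied by the number of values being remembered at the time. We therefore make the finest measurement first, when nothing is stored, and keep only its last binary digit. Each later measurement is twice as coarse and adds one digit. After $m$ rounds the stored data has grown by a factor of $2^{dm}$ and the working space has shrunk by a factor of $4^m$. The threshold at $d=2$ comes from comparing these two factors.

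We first assume that $g_1,\dots,g_d$ take values in $[0,1]$ and are comparable with constant $\kappa$. The assumption is removed in Section~\ref{sec:inf}.

\subsection{Description of the algorithm}
\begin{algorithm}[H]
\caption{Estimation from the least significant digit}\label{alg}
\begin{algorithmic}[1]
\Require An integer $K\geq1$ and error levels $\alpha_0,\dots,\alpha_K\in(0,1/2]$
\State $a_1,\dots,a_d\gets0$
\For{$m=0,\dots,K$}
\For{$i=1,\dots,d$}
\State $y\gets2^K\cdot\mathsf{Estimate}(g_i,K-m+3,\alpha_m)$
\State $z\gets$ the integer nearest to $y$ with $z\equiv a_i\pmod{2^m}$, ties broken downward
\If{$m<K$}
\State $a_i\gets z\bmod2^{m+1}$
\Else
\State $a_i\gets\min\{\max\{z,0\},2^K\}$
\EndIf
\EndFor
\EndFor
\State Exit with the estimate $\hat g=2^{-K}(a_1,\dots,a_d)$
\end{algorithmic}
\end{algorithm}
The numbers $y$ and $z$ are never stored. The new value of $a_i$ is a function of its old value and of the exit taken by $\mathsf{Estimate}$, so the update is wired into the transitions.

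\subsection{Number of states in our machine}
During round $m$ each register takes at most $2^{m+1}$ values, and $d$ calls are made. By Lemma~\ref{lem:scalar},
\begin{align}
S\leq\sum_{m=0}^Kd\,2^{(m+1)d}\,C_0\kappa\,4^{K-m+3}\log\frac1{\alpha_m}
=64C_0\kappa d\,2^d\cdot4^K\sum_{m=0}^K2^{(d-2)m}\log\frac1{\alpha_m}.\label{eq:size}
\end{align}

\subsection{Analysis of the algorithm for $t=\infty$}\label{sec:inf}
A wrong low digit does not corrupt the digits above it, as the next lemma shows.

\begin{lemma}\label{lem:tail}
For every $0\leq m\leq K$, we have $\Pr(\|\hat g-g(P)\|>2^{m-K})\leq d\sum_{k=m}^K\alpha_k$.
\end{lemma}
\begin{proof}
Fix $i$, let $\gamma=2^Kg_i(P)$, and let $y_k,z_k$ be the values of $y,z$ for coordinate $i$ in round $k$. With probability at least $1-\sum_{k\geq m}\alpha_k$, we have $|y_k-\gamma|\leq2^{k-3}$ for all $k\geq m$. Assume this event.

Whatever $a_i$ holds at the start of round $m$, we have $|z_m-y_m|\leq2^{m-1}$. Hence $|z_m-\gamma|\leq\frac58\,2^m$. We claim that $z_k=z_m$ for all $k\geq m$. Suppose $k>m$ and $z_{k-1}=z_m$. Then $a_i\equiv z_m\pmod{2^k}$ at the start of round $k$, and
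\begin{align}
|y_k-z_m|\leq2^{k-3}+\tfrac58\,2^{k-1}=\tfrac7{16}\,2^k<2^{k-1}.
\end{align}
So $z_m$ is the unique member of its residue class nearest to $y_k$, and the claim follows. The final clipping cannot increase the distance to $\gamma\in[0,2^K]$. A union bound over $i$ completes the proof.
\end{proof}

\emph{Error probability.} Take $K=\lceil\log(1/\veps)\rceil$ and
\begin{align}
\alpha_m=\frac{\delta}{4d\,(1+\min\{m,K-m\})^2}.\label{eq:alpha}
\end{align}
Then $d\sum_m\alpha_m<\delta$, so Lemma~\ref{lem:tail} with $m=0$ gives the required accuracy. The last sum in~\eqref{eq:size} is $O(\log(1/\delta))$ for $d=1$ and $O(K\log(K/\delta))$ for $d=2$. For $d\geq3$ it is at most a universal constant times $2^{(d-2)K}\log(d/\delta)$. This gives~\eqref{eq:up}.

\emph{Risk.} Take $\alpha_m=2^{-(q+1)(m+1)}$, so that $\sum_{k\geq m}\alpha_k\leq2\alpha_m$. The error never exceeds $1$, and Lemma~\ref{lem:tail} gives
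\begin{align}
\E\|\hat g-g(P)\|^q\leq2^{-Kq}\Big(1+\sum_{m=0}^{K-1}2^{(m+1)q}\cdot2d\alpha_m\Big)\leq(1+2d)\,2^{-Kq}.
\end{align}
By~\eqref{eq:size}, the number of states is $O(4^K)$ for $d=1$, $O(K^24^K)$ for $d=2$, and $O(K2^{dK})$ for $d\geq3$. Choosing the largest $K$ that fits into $S$ states gives the upper bounds of Theorem~\ref{thm:risk}. For bounded $S$, a constant estimate suffices.

\emph{Regular problems.} For type (F), rescale each $g_i$ affinely into $[0,1]$ and apply Lemma~\ref{lem:comp}(a). Constants are allowed there, since $p([n])=1$. For distribution estimation we may use Lemma~\ref{lem:mean} instead.

To obtain a deterministic machine for distribution estimation, use Lemma~\ref{lem:comp}(b) after the following preamble. The machine stores the first symbol and reports the point mass on it until a different symbol arrives. This adds $n+1$ states. It is exactly right if $p$ is a point mass, and it ends almost surely otherwise.

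For type (P) we use the following lemma, proved in the appendix.

\begin{lemma}\label{lem:chart}
For a problem of type (P) there are finitely many compact sets $U_k\subseteq[0,1]^d$, statistics $\psi_k$ with values in $[0,1]^d$, and a constant $C$, such that
\begin{align}
\|\theta-\theta'\|\leq C\,\|\E_\theta\psi_k-\E_{\theta'}\psi_k\|\qquad\text{for all }\theta,\theta'\in U_k .
\end{align}
For every $\alpha\leq1/2$, a procedure with $O(\log(1/\alpha))$ states outputs an index $k$ such that $\theta\in U_k$ with probability at least $1-\alpha$. Its expected duration from any state is $O(\log^2(1/\alpha))$.
\end{lemma}

Run this procedure, remember $k$, and run Algorithm~\ref{alg} on $\E_\theta\psi_k$ with the comparators of Lemma~\ref{lem:mean}. Report a point of $U_k$ whose mean is nearest to the result. If $\theta\in U_k$, the error is at most $2C$ times that of Algorithm~\ref{alg}. For Theorem~\ref{thm:up}, take $\alpha=\delta/2$ and run Algorithm~\ref{alg} with confidence parameter $\delta/2$. For Theorem~\ref{thm:risk}, take $\alpha=2^{-Kq-1}$. In both cases the size changes only by a constant factor.

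\subsection{Analysis of the algorithm for $t<\infty$}
Suppose the comparators are those of Lemma~\ref{lem:mean} and the error levels are~\eqref{eq:alpha}. By Lemmas~\ref{lem:scalar} and~\ref{lem:chart}, the expected time to exit from any state is at most
\begin{align}
\bar t=O\Big(\sum_{m=0}^K4^{K-m}\log^2\frac1{\alpha_m}\Big)=O\Big(\veps^{-2}\log^2\frac1\delta\Big).
\end{align}
By Markov's inequality, each block of $\lceil2\bar t\rceil$ samples brings the machine to an exit with probability at least $1/2$. After $\lceil\log(1/\delta)\rceil$ blocks it has exited with probability at least $1-\delta$. This completes the proof of Theorem~\ref{thm:up}.

\section{Lower Bounds}
In this section we prove Theorem~\ref{thm:low} and the lower bounds of Theorem~\ref{thm:risk}. We begin with two reductions.

First, it suffices to consider estimating $\theta$ in a smooth family. Indeed, for type (F) the inverse function theorem gives a smooth map $\theta\mapsto p^\theta$ from $[0,1]^d$ into the interior of $\Delta_n$ with $g(p^\theta)=g(p^0)+b\theta$ for some $b>0$. Fix $L\geq1$ such that $|\ln\varphi_\theta-\ln\varphi_{\theta'}|\leq L\|\theta-\theta'\|$ and the second derivatives of $\ln\varphi_\theta$ are bounded by $L$.

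Second, we may assume that the machine is irreducible. Each proof below uses finitely many mutually absolutely continuous sources, so the transition graph is the same under all of them. Delete the unreachable states, and let each step return to $M_0$ with probability $\zeta>0$. The new machine is irreducible, and its stationary law is $\zeta\sum_{t\geq0}(1-\zeta)^t\Pr(M_t=\cdot\,)$. As $\zeta\to0$, the upper limit of its stationary loss is at most the asymptotic loss of the original machine. In particular, an asymptotic error probability $\delta\leq1/4$ may be replaced by a stationary error probability $\delta'=4\delta/3\leq1/3$.

\subsection{A spread lemma for many hypotheses}
Let $P_1,\dots,P_N$ be sources with $|\ln(dP_i/dP_j)|\leq\ell_{ij}$, where $\ell_{ij}=\ell_{ji}$ and $\ell_{jj}=0$. Let $\Pi^i$ and $\pi^i$ be the transition matrix and stationary law of an irreducible machine under $P_i$. Averaging the update rule over the sample gives, entrywise,
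\begin{align}
e^{-\ell_{ij}}\Pi^j\leq\Pi^i\leq e^{\ell_{ij}}\Pi^j.\label{eq:lr}
\end{align}
Say that a state $s$ is \emph{$W$-dedicated to $j$} if $\sum_i\pi_s^i\leq W\pi_s^j$. A state can be $W$-dedicated to at most $W$ indices. The next lemma shows that a state which strongly favors $j$ must be supported by many dedicated states.

\begin{lemma}\label{lem:spread}
Fix $j$, an integer $T\geq0$ and $0<W<N$. If some state $s$ satisfies $\sum_ie^{2T\ell_{ij}}\pi_s^i\leq W\pi_s^j$, then at least $T+1$ states are $W$-dedicated to $j$.
\end{lemma}
\begin{proof}
Let $Q_t(s)=\sum_ie^{2t\ell_{ij}}\pi_s^i$ and $A_t=\{s:Q_t(s)\leq W\pi_s^j\}$. Then $\emptyset\neq A_T\subseteq\dots\subseteq A_0$, and $A_0$ is the set of dedicated states. It does not contain all states, since summing its defining inequality over all states would give $N\leq W$. It suffices to show that $A_{t-1}\neq A_t$ for $1\leq t\leq T$.

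Let $A=A_t$. In stationarity the flow into $A$ equals the flow out of it:
\begin{align}
\sum_{s\notin A}\pi_s^i\,\Pi^i(s,A)=\sum_{s\in A}\pi_s^i\,\Pi^i(s,A^c).\label{eq:flow}
\end{align}
Applying~\eqref{eq:lr} on both sides gives
\begin{align}
\sum_{s\notin A}\pi_s^i\,\Pi^j(s,A)\leq e^{2\ell_{ij}}\sum_{s\in A}\pi_s^i\,\Pi^j(s,A^c).
\end{align}
Multiply by $e^{2(t-1)\ell_{ij}}$ and sum over $i$. Using the definition of $A$, and then~\eqref{eq:flow} with $i=j$, we get
\begin{align}
\sum_{s\notin A}Q_{t-1}(s)\,\Pi^j(s,A)\leq\sum_{s\in A}Q_t(s)\,\Pi^j(s,A^c)
\leq W\sum_{s\in A}\pi_s^j\,\Pi^j(s,A^c)=W\sum_{s\notin A}\pi_s^j\,\Pi^j(s,A).
\end{align}
By irreducibility, some of the weights $\Pi^j(s,A)$ with $s\notin A$ are positive. Hence some $s\notin A$ satisfies $Q_{t-1}(s)\leq W\pi_s^j$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $O_1,\dots,O_N$ be sets of states with $\pi^j(O_j)\geq1/2$ for all $j$. Suppose that $T\geq0$ is an integer, $N>4V$, and
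\begin{align}
\sum_je^{2T\ell_{ij}}\pi^i(O_j)\leq V\qquad\text{for all }i.\label{eq:V}
\end{align}
Then $S\geq N(T+1)/(8V)$.
\end{lemma}
\begin{proof}
Sum~\eqref{eq:V} over $i$. At least $N/2$ indices $j$ then satisfy $\sum_ie^{2T\ell_{ij}}\pi^i(O_j)\leq2V\leq4V\pi^j(O_j)$. For each of them, some $s\in O_j$ meets the hypothesis of Lemma~\ref{lem:spread} with $W=4V$. So there are at least $(T+1)N/2$ pairs $(s,j)$ with $s$ dedicated to $j$. Each state occurs in at most $4V$ of these pairs.
\end{proof}

\subsection{Proof of the $\veps^{-d}\log(1/\delta)$ bound}
Suppose $N>8$, all $\ell_{ij}\leq\ell$, and the sets $O_j$ are disjoint with $\pi^j(O_j)\geq1-\delta'$. Take $T=\lfloor\ln(1/\delta')/(2\ell)\rfloor$. In~\eqref{eq:V} the term $j=i$ is at most $1$, and the other terms total at most $e^{2T\ell}\delta'\leq1$. Lemma~\ref{lem:count} with $V=2$ gives
\begin{align}
S\geq\frac{N\ln(1/\delta')}{32\,\ell}.\label{eq:mary}
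\end{align}
Now let $\theta_1,\dots,\theta_N$ be the points of $(3\veps\mathbb Z)^d\cap[0,1]^d$, so that $N\geq(3\veps)^{-d}$. Let $O_j$ be the set of states whose estimate is within $\veps$ of $\theta_j$. These sets are disjoint, and~\eqref{eq:mary} with $\ell=L$ proves Theorem~\ref{thm:low} for $d\geq2$.

\subsection{Proof of the $(\log S/S)^{q/d}$ bound}
Suppose a machine has worst-case asymptotic risk below $\veps^q/2$. We may then assume that its stationary risk is at most $\veps^q/2$ at the grid points above. Keep the same sets $O_j$. Markov's inequality gives $\pi^j(O_j)\geq1/2$.

Let $\rho_{ij}=\|\theta_i-\theta_j\|$, $\ell_{ij}=L\rho_{ij}$ and $T=\lfloor q\ln(1/\veps)/(2L)\rfloor$. For $j\neq i$ we have $3\veps\leq\rho_{ij}\leq1$. Convexity gives $\veps^{-\rho}\leq1+\rho/\veps$ for $\rho\in[0,1]$, so
\begin{align}
e^{2T\ell_{ij}}\leq\veps^{-q\rho_{ij}}\leq\Big(1+\frac{\rho_{ij}}\veps\Big)^q\leq\Big(\frac2\veps\Big)^q\Big(\frac{2\rho_{ij}}3\Big)^q .
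\end{align}
Under $\theta_i$, every state in $O_j$ has error at least $\rho_{ij}-\veps\geq2\rho_{ij}/3$. Since the $O_j$ are disjoint, the terms $j\neq i$ in~\eqref{eq:V} total at most $(2/\veps)^q$ times the stationary risk. Thus~\eqref{eq:V} holds with $V=1+2^q$. For small $\veps$, Lemma~\ref{lem:count} gives $S\geq c\,\veps^{-d}\log(1/\veps)$.

This fails when $S$ is large and $\veps$ is a small enough constant times $(\log S/S)^{1/d}$. Hence $R_q^*(S)=\Omega((\log S/S)^{q/d})$. Bounded $S$ is covered because $R_q^*$ is nonincreasing.

\subsection{Proof of the $\veps^{-2}\log(1/\delta)$ bound}\label{sec:tree}
Let $d=1$. The Markov chain tree theorem~\cite{LR} states that the stationary probability of a state $s$ in an irreducible chain with matrix $\Pi$ is proportional to $\sum_\tau\prod_{(v,v')\in\tau}\Pi(v,v')$. The sum is over the spanning trees $\tau$ with all edges directed toward the root $s$.

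Each $\Pi^\theta(v,v')$ is an integral over the sample $x$, of $\varphi_\theta(x)$ times a factor that does not depend on $\theta$. So $\pi^\theta$ is the law of the root of a random tree whose $S-1$ edges carry labels $x_e$. The law $Q_\theta$ of this labeled tree has density proportional to $\prod_e\varphi_\theta(x_e)$ with respect to a fixed measure.

Let $\theta_k=3\veps k$ for $0\leq k\leq N=\lfloor1/(3\veps)\rfloor$, write $\E_k$ for expectation under $Q_{\theta_k}$, and set
\begin{align}
F_k=\sum_e\ln\frac{\varphi_{\theta_{k+1}}(x_e)}{\varphi_{\theta_k}(x_e)}.
\end{align}
The sum of the two Kullback--Leibler divergences between $Q_{\theta_k}$ and $Q_{\theta_{k+1}}$ is $D_k=\E_{k+1}F_k-\E_kF_k$, because the normalizing constants cancel. Consider the event that the estimate at the root is within $\veps$ of $\theta_k$. It has probability at least $1-\delta'$ under $\theta_k$ and at most $\delta'$ under $\theta_{k+1}$. By data processing,
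\begin{align}
D_k\geq2(1-2\delta')\ln\frac{1-\delta'}{\delta'}=\Omega\Big(\log\frac1\delta\Big).
\end{align}
On the other hand, $|F_k|\leq3\veps LS$ and $|F_k-F_{k-1}|\leq9\veps^2LS$. Summation by parts gives
\begin{align}
\sum_{k=0}^{N-1}D_k=\E_NF_{N-1}-\E_0F_0-\sum_{k=1}^{N-1}\E_k(F_k-F_{k-1})\leq9\veps LS .
\end{align}
Hence $S=\Omega(\veps^{-2}\log(1/\delta))$, which completes Theorem~\ref{thm:low}. Taking $\delta=1/4$ and applying Markov's inequality gives $R_q^*(S)=\Omega(S^{-q/2})$, which completes Theorem~\ref{thm:risk}.

\section{Memory Complexity of Distributions and Information Measures}
\subsection{Distributions: proof of Theorem~\ref{thm:dist}}
All constants in this subsection are universal, and $d=n-1\geq3$.

For the upper bound, let $w=2^{-J}\in(\frac1{2n},\frac1n]$. For each $i\leq d$, run $\mathsf{Estimate}(p_i,J,\delta/(2d))$ with the comparators of Lemma~\ref{lem:mean}, and store the positive part $b_i$ of the result. Abort if the stored values ever sum to more than $2$, which cannot happen when all of them are accurate. The number of possible stored vectors is at most $\binom{d+4n}{d}\leq2^{5n}$.

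Next let $g_i$ be $(p_i-b_i+w)/(2w)$, clipped to $[0,1]$. For $u\in[0,1]$, a comparator for $p_i$ with threshold $b_i-w+2wu$ and margin $2wr$ is a comparator for $g_i$ with threshold $u$ and margin $r$. So $g_i$ is comparable with $\kappa=O(n)$. Run Algorithm~\ref{alg} on $g$ with accuracy $\veps/4$ and error probability $\delta/2$.

With probability at least $1-\delta$, this determines each of $p_1,\dots,p_d$ to within $\veps/(2n)$. Estimating $p_n$ by subtraction gives $\ell_1$ error at most $\veps$. By~\eqref{eq:size} and~\eqref{eq:alpha}, the number of states is at most
\begin{align}
2^{5n}\,n^{O(1)}\,2^d\,(8/\veps)^d\log\frac1\delta\leq(C/\veps)^d\log\frac1\delta .
\end{align}

For the lower bound, consider the distributions with $p_1,\dots,p_d\in[\frac1{4n},\frac1{2n}]$. They have $p_n\in[\frac12,1]$, so all their likelihood ratios are at most $2$. Take a maximal subset of this cube that is $3\veps$-separated in $\ell_1$. The $\ell_1$ balls of radius $3\veps$ around its $N$ points cover the cube, and each has volume $(6\veps)^d/d!$. Hence $N\geq d!/(24n\veps)^d\geq(32e\veps)^{-d}$. Now apply~\eqref{eq:mary} with $\ell=\ln2$.

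\subsection{Entropy and mutual information: proof of Theorem~\ref{thm:ent}}
The functions $H(X)$, $H(Y)$ and $I(X;Y)=H(X)+H(Y)-H(X,Y)$ have the form required in (F). Each is nonconstant in the interior of the simplex, so each alone is a regular problem of dimension one.

For the triple, take an interior point at which $X$ and $Y$ are dependent and neither is uniform. Up to additive constants, the three gradients there are $-\log p(x)$, $-\log p(y)$ and $\log\frac{p(x,y)}{p(x)p(y)}$. The first two are nonconstant functions of different variables. The third is not a function of $x$ plus a function of $y$. So the gradients are linearly independent modulo constants, and the rank is three. Theorems~\ref{thm:up} and~\ref{thm:low} now give the result.

\section{Conclusions and open problems}
The memory complexity of a regular estimation problem is governed by its dimension. Working space dominates in dimension one, storage of the answer dominates from dimension three on, and the two balance in dimension two. Several questions remain.
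\begin{itemize}
\item For $d=2$, every round of Algorithm~\ref{alg} costs about $\veps^{-2}$ states. We conjecture that a factor of $\log(1/\veps)$ is necessary at fixed confidence, and that the quadratic risk is $\Theta(\log^2S/S)$. Our lower bounds do not prove this.
\item What is the joint dependence on the alphabet size and the accuracy for entropy? The comparator of Lemma~\ref{lem:comp}(a) treats the symbols separately, which is wasteful for large alphabets.
\item The comparators of Lemma~\ref{lem:comp} can take exponentially many samples. Can the optimal order of states be attained with $O(\veps^{-2}\log(1/\delta))$ samples in every regular problem?
\end{itemize}

\section*{Appendix}
\subsection{Proof of Lemma~\ref{lem:comp}}
A \emph{coin} is a procedure with $O(1)$ states that outputs a bit. Its bias is the probability of a $1$. Take two lists of coins whose biases have products $A>0$ and $B>0$, and a number $\beta\in(0,1)$.

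The \emph{race} picks the first list with probability $\beta$ and the second otherwise, and tosses the coins of that list in order. It starts over at the first $0$. If all the coins show $1$, it exits \textsf{high} for the first list and \textsf{low} for the second. Its size is linear in the number of coins, it exits almost surely, and
\begin{align}
\frac{\Pr(\textsf{high})}{\Pr(\textsf{low})}=\frac{\beta A}{(1-\beta)B}.\label{eq:race}
\end{align}

\emph{Part (a).} Let $\eta(t)=-t\ln t$, fix $E\subseteq[n]$, and write $t=p(E)$. We claim that for $\phi(t)=t$ or $\phi(t)=\eta(t)$, and any real $\lambda$, there are two lists with $O(|\lambda|+1)$ coins in total such that
\begin{align}
\ln(A/B)=\lambda\phi(t)+\xi+O(1)\quad\text{uniformly in }t\in[0,1],\label{eq:lists}
\end{align}
where $\xi$ does not depend on $p$.

The claim implies (a). Concatenate the lists for the terms of $\lambda h$, and choose $\beta$ so that the logarithm of~\eqref{eq:race} is $\lambda(h(p)-u)$ up to an error bounded by a constant $C$. Then $\lambda=(\ln(1/\alpha)+C)/r$ gives a comparator with $O(r^{-1}\log(1/\alpha))$ states.

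Swapping the lists changes the sign of $\lambda$, and rounding $\lambda$ costs $O(1)$. So assume that $\lambda$ is a positive integer. We first prove~\eqref{eq:lists} for any real power series $\phi(t)=\sum_kc_kt^k$ with radius of convergence at least $2$. For $\omega\in[0,\pi]$ define
\begin{align}
\Lambda_\omega(t)=\ln\big|1-\tfrac23te^{\mathrm i\omega}\big|^2=-2\sum_{k\geq1}\frac{(2t/3)^k}k\cos k\omega,\qquad
\sigma(\omega)=-\frac1\pi\sum_{k\geq1}kc_k(3/2)^k\cos k\omega .
\end{align}
Both series converge uniformly. Orthogonality of the cosines gives
\begin{align}
\phi(t)=c_0+\int_0^\pi\Lambda_\omega(t)\,\sigma(\omega)\,d\omega .
\end{align}
Let $\sigma^+$ and $\sigma^-$ be the positive and negative parts of $\sigma$. Cut $[0,\pi]$ into consecutive intervals of mass one under $\lambda\sigma^+(\omega)\,d\omega$, with a remainder of mass less than one. Choose a point $\omega$ in each of the $O(\lambda)$ full intervals. The sum of $\Lambda_\omega(t)$ over these points differs from $\lambda\int\Lambda_\omega(t)\sigma^+(\omega)\,d\omega$ by at most $\pi\sup|\partial_\omega\Lambda|+\sup|\Lambda|=O(1)$. For each chosen point, put a coin of bias $\frac13e^{\Lambda_\omega(t)}$ in the first list. Build the second list in the same way from $\sigma^-$. This gives~\eqref{eq:lists}.

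To toss such a coin, let $Y,Y'$ be the indicators that two fresh samples lie in $E$, and let $v=\frac23e^{\mathrm i\omega}$. Output $1$ with probability $\frac13\mathrm{Re}[(1-vY)(1-\bar vY')]$. This number lies in $[\frac1{27},\frac{25}{27}]$ and has mean $\frac13|1-vt|^2$.

The case $\phi(t)=t$ is now done. For $\eta$ we use the identity
\begin{align}
\eta(t)=\int_0^2\ln(t+x)\,dx+\eta(2+t)+2 .
\end{align}
The function $\eta(2+t)$ has radius of convergence $2$, so only the integral remains. Let $x_j=(j-\frac12)/\lambda$ for $1\leq j\leq2\lambda$, and add coins of bias $(t+x_j)/3$ to the first list. Such a coin outputs $1$ with probability $(Y+x_j)/3$.

Put $w_j=\lambda(t+x_j)\geq j-\frac12$. On the cell of width $1/\lambda$ centered at $x_j$, the midpoint rule has error
\begin{align}
\Big|\lambda\int_{\text{cell}}\ln(t+x)\,dx-\ln(t+x_j)\Big|
=\int_0^{1/2}\Big|\ln\Big(1-\frac{y^2}{w_j^2}\Big)\Big|\,dy
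\leq\frac1{(2j-1)^2}\int_0^{1/2}|\ln(1-4y^2)|\,dy .
\end{align}
The inequality uses $|\ln(1-sx)|\leq s|\ln(1-x)|$ for $s\in[0,1]$ and $x\in[0,1)$. The last integral is finite, so the errors sum to $O(1)$. This proves the claim.

\emph{Part (b).} If $p$ is not a point mass, a deterministic procedure with $O(n)$ states produces a fair bit~\cite{vN}. It reads pairs of samples until the two differ, and reports which is larger. A fair bit and one more sample give a deterministic coin of bias $(1+p_i)/2$.

Race $a$ of these coins against $b=\lceil a\log\frac2{1+u}\rceil\leq a$ fair bits, with $\beta=1/2$. The binary logarithm of~\eqref{eq:race} is $a\log\frac{1+p_i}{1+u}$ plus a number in $[0,1)$. If $|p_i-u|\geq r$, then $|\log\frac{1+p_i}{1+u}|\geq r/2$. So $a=\lceil2(1+\log(1/\alpha))/r\rceil$ suffices.

\subsection{Proof of Lemma~\ref{lem:chart}}
Fix $\vartheta\in[0,1]^d$. The score $\chi_\vartheta=\nabla\ln\varphi_\vartheta$ is a bounded statistic. By dominated convergence, $\theta\mapsto\E_\theta\chi_\vartheta$ is $C^1$ with Jacobian $\E_\theta[\chi_\vartheta\chi_\theta^{\top}]$. At $\theta=\vartheta$ this is the Fisher matrix, which is nonsingular. So the map has a Lipschitz inverse on a small closed ball around $\vartheta$, intersected with the cube.

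The relative interiors of finitely many such balls cover the cube. Let these balls be the $U_k$, and let $\psi_k$ be the corresponding scores, rescaled affinely into $[0,1]^d$. Choose $\rho>0$ so that every subset of the cube of diameter at most $\rho$ lies in some $U_k$.

The pairs $(\theta,\theta')$ with $\|\theta-\theta'\|\geq\rho$ form a compact set. Each such pair is distinguished by the probability of some event, and these probabilities are continuous in the parameter. Hence there are finitely many events $E_1,\dots,E_D$ and an integer $J$ such that every such pair satisfies
\begin{align}
\max_l|P_\theta(E_l)-P_{\theta'}(E_l)|>2\cdot2^{-J}.
\end{align}
Estimate each $P_\theta(E_l)$ to within $2^{-J}$ with error probability $\alpha/D$, using Lemmas~\ref{lem:mean} and~\ref{lem:scalar}, and store the results. As $D$ and $J$ are constants, the size and duration are as claimed. The set of parameters that agree with all the estimates to within $2^{-J}$ has diameter at most $\rho$. It contains the true parameter with probability at least $1-\alpha$. Output the index of a set $U_k$ that contains it.

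\end{document}
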